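# A short proof of the Kashaev–Reshetikhin holonomy Yang–Baxter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev and Reshetikhin attached an explicit solution of the holonomy Yang–Baxter equation to every generic pair of irreducible modules over quantum $gl_2$ at a root of unity. We give a short proof of their theorem by linear algebra. The intertwining equations and the determinant come from one telescoping product. The Yang–Baxter equation comes from uniqueness of the Gauss factorization of a $2\times2$ matrix. The proof uses neither the universal $R$-matrix nor the structure theory of quantum groups at roots of unity.

## 1. Introduction

The main result of Kashaev and Reshetikhin [KR, Theorem 5 and the rest of §4.3] has two parts. The braiding equations for two generic irreducible modules have an explicit solution $R$, unique up to a scalar. When $R$ is normalized to have determinant one, it satisfies the holonomy Yang–Baxter equation exactly.

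**Known proofs.** The proof in [KR] starts with the Drinfeld double and its $h$-adic universal $R$-matrix. Conjugation by this element gives an automorphism of a division ring, as in [R], and this automorphism inherits the Yang–Baxter equation. It is specialized to a root of unity and, by De Concini–Kac theory [DK], descended to matrix algebras, where it is inner. One then solves for the conjugating matrix. The remaining scalar is fixed by a determinant and a degenerate case, both stated there without proof.

Later treatments start from the same automorphism. Blanchet, Geer, Patureau-Mirand and Reshetikhin [BGPR] work modulo roots of unity. The most complete results I know are those of McPhail-Snyder and Reshetikhin [MR] for $sl_2$. They write $R$ with four quantum dilogarithms, compute its determinant, and prove the exact equation under a condition on logarithms. In [M1, §9.4] the remaining root of unity is evaluated by specializing to the $R$-matrix of the coloured Jones polynomial. Related summation identities are simplified in [M2]. These papers also treat degenerate parameters and link invariants, which are not our subject.

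**What is new.** The contribution is the proof in §§3–5.

- The Yang–Baxter equation is proved directly for the finite matrices. The double, the $h$-adic algebra, the division ring and the specialization are not needed.
- Both nontrivial factors of $R$ come from one averaging operation, which has determinant one by construction. There is no system of recurrences to solve and no determinant to evaluate.
- One three-line lemma gives the uniqueness of $R$, the agreement of the outgoing modules, and the Yang–Baxter equation up to a scalar.

The proof works for every order $N\ge2$, whereas [KR] assume odd order. Section 6 identifies our formula with theirs. Section 7 is a complement, not used in the proof: it settles a point that [KR] do not discuss, by making the solution single-valued near the identity.

**Borrowed ideas.** The triangular matrices $T^\pm$ below are the $L$-operators of [FRT]. Bazhanov and Sergeev [BS, §2.8] observed that three relations between them can serve as a definition of the braiding automorphism; see also [T]. Unique refactorization is a standard source of set-theoretic Yang–Baxter maps [WX, V]. The function $\hat h$ below is the cyclic quantum dilogarithm [FK, BR]. Fixing a scalar by a determinant and a limit is the method of [KR] and, earlier, of Baxter (see [M2]). We use no result from these papers.

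## 2. Statement

### The algebra and its modules

Let $\omega$ be a primitive $N$th root of unity, $N\ge2$. The algebra $\mathcal U$ is generated by $E,F$ and commuting invertible elements $K,L$, with

$$KE=\omega EK,\quad LE=\omega EL,\quad FK=\omega KF,\quad FL=\omega LF,$$
$$EF-FE=(\omega-1)(K-L^{-1}).$$

Subscripts denote tensor factors. The coproduct is

$$\Delta K=K_1K_2,\quad \Delta L=L_1L_2,\quad \Delta E=E_1K_2+E_2,\quad \Delta F=F_1+L_1^{-1}F_2 .$$

The algebra of [KR] is the case where $N=\ell$ is odd and $\omega=\varepsilon^2$. Our $F$ is $\varepsilon$ times theirs.

On $\mathbb C^N$, with basis $v_n$ for $n\in\mathbb Z/N$, let $Av_n=\omega^nv_n$ and $Bv_n=v_{n+1}$. Then $AB=\omega BA$, and $A,B$ generate the full matrix algebra. A *colour* $x=(k,l,e,c)\in(\mathbb C^\times)^3\times\mathbb C$ defines an irreducible module $V_x$ by

$$K=kA,\quad L=lA,\quad E=eB,\quad F=q_x(A)E^{-1},\qquad q_x(w)=c-\omega kw-(lw)^{-1}.$$

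The relations hold because

$$FE=c-\omega K-L^{-1},\qquad EF=c-K-\omega L^{-1}. \tag{1}$$

Every finite-dimensional irreducible module on which $E$ is invertible has this form. Indeed, the central elements $KL^{-1}$, $FE+\omega K+L^{-1}$ and $E^N$ act by scalars. Write $E^N=e^N$, take an eigenvector $v$ of $K$, and put $v_n=e^{-n}E^nv$.

Set

$$T^-=\begin{pmatrix}K&0\\E&1\end{pmatrix},\qquad T^+=\begin{pmatrix}1&-LF\\0&L\end{pmatrix}.$$

Raising each entry to the $N$th power in $V_x$ gives scalar matrices

$$x_-=\begin{pmatrix}k^N&0\\E^N&1\end{pmatrix},\qquad x_+=\begin{pmatrix}1&-l^NF^N\\0&l^N\end{pmatrix}.$$

The pair $(x_+,x_-)$ is the point of the group $GL_2^*$ over which $V_x$ lies. Put $I(x)=x_+x_-^{-1}$.

### An averaging operation

Let $f$ be a nonvanishing function on an orbit $\{w,\omega w,\dots,\omega^{N-1}w\}$, with a logarithm chosen for each value. Define

$$\bar f=\prod_{j=0}^{N-1}f(\omega^jw)^{1/N},\qquad \hat f(w)=\prod_{j=0}^{N-1}f(\omega^jw)^{d_j},\qquad d_j=\frac{N-1-2j}{2N}.$$

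Since $d_{j-1}-d_j=1/N$, $\ d_{N-1}-d_0=1/N-1$ and $\sum_j d_j=0$, we have

$$f(w)\,\hat f(\omega w)=\bar f\,\hat f(w),\qquad \prod_{j}\hat f(\omega^jw)=1. \tag{2}$$

### The matrix $R$

Take colours $x=(k_1,l_1,e_1,c_1)$ and $y=(k_2,l_2,e_2,c_2)$. On $V_x\otimes V_y$ let $Z=E_1F_2$. Its $N$th power is the scalar

$$\sigma=(e_1/e_2)^N\prod_jq_y(\omega^j).$$

Define

$$h(w)=1-w\ \text{ on }\{w^N=\sigma\},\qquad t=\bar h,\qquad g(w)=\frac{q_y(tw)}{q_y(w)}\ \text{ on }\{w^N=1\}.$$

Thus $t^N=1-\sigma$. Call the pair *generic* if $\sigma\ne0,1$ and $g$ has no zero. For a generic pair, and any logarithms of $h$ and $g$, put

$$x'=\Big(\frac{k_1}{t},\frac{l_1}{t},\frac{e_1}{t\,l_2},c_1\Big),\qquad y'=\Big(tk_2,\ tl_2,\ \frac{t\,\bar g\,e_2}{k_1},\ c_2\Big), \tag{3}$$

$$R(x,y)=D\,\hat g(A_2)\,\hat h(Z),\qquad D(v_n\otimes v_m)=\omega^{nm}v_n\otimes v_m. \tag{4}$$

We regard $R$ as a map $V_x\otimes V_y\to V_{x'}\otimes V_{y'}$ and call it a *crossing*. Primes mark parameters and operators of the target.

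Since $Z=(e_1/e_2)\,B\otimes q_y(A)B^{-1}$, both $h$ and $g$ are near $1$ when $e_1/e_2$ is small. The *principal branch* uses their principal logarithms. On it $\hat h$ is a convergent power series, so $R$, $t$ and $\bar g$ extend holomorphically to $e_1/e_2=0$. There

$$t=\bar g=1,\qquad R=D. \tag{5}$$

**Theorem 1.**

**(a)** *For a generic pair and any branch, conjugation $\rho(M)=RMR^{-1}$ satisfies*

$$\rho(E_1)=E_1'L_2',\qquad \rho(F_2)=K_1'^{-1}F_2', \tag{6}$$
$$\rho(K_2)=K_2'(1-W)^{-1},\qquad \rho(L_2)=L_2'(1-W)^{-1}, \tag{7}$$
$$\rho(\Delta u)=(\Delta^{\rm op}u)'\qquad(u\in\mathcal U), \tag{8}$$

*where $W=K_1'^{-1}E_1'F_2'L_2'$. Every invertible solution of these equations is a scalar multiple of $R$. Moreover $\det R=\det D$, which is $1$ for odd $N$.*

**(b)** *On $GL_2^*$, the map (3) is the factorization braiding:*

$$I(y')=x_-I(y)\,x_-^{-1},\qquad I(x')=(y'_+)^{-1}I(x)\,y'_+ .$$

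**(c)** *For every generic triple of colours $(x,y,z)$,*

$$R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}, \tag{9}$$

*and the two sides have the same outgoing colours. Each factor is evaluated at the colours produced by the factors to its right. The six branches are principal when $e_1/e_2$ and $e_2/e_3$ are small, and are continued together along any path of generic triples.*

Equations (6)–(8) are the braiding equations of [KR, §2.2]. Part (b) is [KR, Theorem 4], and (9) is the holonomy Yang–Baxter equation.

All quantities in (c) are algebraic functions of the triple. A triple is *generic* if it avoids an algebraic hypersurface containing their singularities and the triples where some $F^N$ vanishes or some crossing is not generic. The complement of a hypersurface is connected, so the continuation reaches every generic triple. Some rule for branches is necessary, because a change of logarithms can multiply a single $R$ by $e^{2\pi i/N}$ without changing any colour.

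## 3. The braiding equations and the determinant

**Proof of (6).** The operator $\hat h(Z)$ commutes with $E_1$ and $F_2$. Also

$$DB_1D^{-1}=B_1A_2,\qquad DB_2D^{-1}=A_1B_2.$$

Hence $\rho(E_1)=e_1B_1A_2=E_1'L_2'$. By (2), (3) and $g\,q_y=q_{y'}$,

$$\hat g(A_2)\,F_2\,\hat g(A_2)^{-1}=\frac{\hat g(A_2)}{\hat g(\omega A_2)}\,F_2=\frac{g(A_2)}{\bar g}\,F_2=\frac{F_2'}{k_1'}.$$

Conjugating by $D$ gives $\rho(F_2)=K_1'^{-1}F_2'$. It follows that $\rho(Z)=W$.

**Proof of (7).** Since $ZA_2=\omega A_2Z$, identity (2) gives

$$\hat h(Z)\,A_2(1-Z)=A_2\,\hat h(\omega Z)\,h(Z)=tA_2\,\hat h(Z).$$

The other two factors of $R$ commute with $A_2$. So $\rho\big(A_2(1-Z)\big)=tA_2$, which is (7).

**Proof of (8).** All three factors of $R$ commute with $A_1A_2$. This gives (8) for $K$ and $L$. Together with (7), it implies

$$\rho(K_1)=(1-W)K_1'=K_1'-E_1'L_2'F_2',\qquad \rho\big(L_1^{-1}(1-Z)\big)=L_1'^{-1}. \tag{10}$$

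By (1),

$$(\Delta E)F_2=c_2-K_2(1-Z)-\omega L_2^{-1},\qquad E_1\,\Delta F=c_1-K_1-\omega L_1^{-1}(1-Z).$$

Apply $\rho$, and use (1) in the target:

$$\rho\big((\Delta E)F_2\big)=E_2'F_2'+\omega K_1'^{-1}E_1'F_2'=(K_1'E_2'+E_1')\,\rho(F_2),$$
$$\rho(E_1\,\Delta F)=E_1'F_1'+E_1'L_2'F_2'=\rho(E_1)\,(F_1'L_2'^{-1}+F_2').$$

Cancelling the invertible operators $\rho(F_2)$ and $\rho(E_1)$ gives (8) for $E$ and $F$.

**The determinant.** The operators $A_2$ and $Z$ have nonzero scalar $N$th powers, so they are diagonalizable. Each is conjugate to $\omega$ times itself, so its eigenvalues form one orbit with equal multiplicities. By (2), $\det\hat g(A_2)=\det\hat h(Z)=1$. Therefore $\det R=\det D=\omega^{(N(N-1)/2)^2}$.

## 4. Two lemmas on $2\times2$ matrices

Order the signs by $-<+$. Conjugation acts entrywise on matrices of operators.

**Lemma 1.** *Any invertible solution of (6)–(8) satisfies*

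$$\rho(T_1^aT_2^b)=T_2'^{\,b}\,T_1'^{\,a}\qquad\text{for all signs }a\le b. \tag{11}$$

*Proof.* For $a=b$ this is (8), since $\Delta T^a=T_1^aT_2^a$. For $(a,b)=(-,+)$ it reads

$$\rho\begin{pmatrix}K_1&-K_1L_2F_2\\E_1&L_2(1-Z)\end{pmatrix}=\begin{pmatrix}K_1'-E_1'L_2'F_2'&-L_2'F_2'\\E_1'L_2'&L_2'\end{pmatrix}.$$

This follows from (6), (7), (10) and $\rho(K_1L_2)=(l_2/k_2)\,\rho(K_1K_2)=K_1'L_2'$. ∎

Over any ring, let $G_-$ and $G_+$ be the groups of matrices $\begin{pmatrix}u&0\\ \ast&1\end{pmatrix}$ and $\begin{pmatrix}1&\ast\\0&u\end{pmatrix}$ with $u$ invertible. Then $T^\pm\in G_\pm$ and $G_+\cap G_-=\{1\}$.

**Lemma 2.** *Elements $P_1^\pm,\dots,P_n^\pm\in G_\pm$ are determined by the $n+1$ products $P_n^{a_n}\cdots P_1^{a_1}$ with $a_1\le\dots\le a_n$.*

*Proof.* The products for $(-,\dots,-,+)$ and $(-,\dots,-,-)$ have quotient $P_n^+(P_n^-)^{-1}$. This determines $P_n^+$ and $P_n^-$, because $G_+\cap G_-=\{1\}$. Cancel $P_n^+$ from the products with $a_n=+$, and use induction. ∎

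**Uniqueness in (a).** Let $\tilde R$ be another solution and put $C=\tilde RR^{-1}$. By Lemma 1, conjugation by $C$ fixes the three products $T_2'^{\,b}T_1'^{\,a}$. By Lemma 2 it fixes each $T_i'^{\,\pm}$. So $C$ commutes with all $A_i$ and $B_i$, and is a scalar. ∎

**Proof of (b).** Each entry of $T_1^aT_2^b$ or $T_2'^{\,b}T_1'^{\,a}$ with $a\le b$ is a sum of at most two pure tensors $P,Q$, and $PQ=\omega^{\pm1}QP$. The $q$-binomial theorem gives $(P+Q)^N=P^N+Q^N$. Raising the entries of (11) to the $N$th power therefore gives

$$x_a\,y_b=y'_b\,x'_a\qquad(a\le b). \tag{12}$$

Hence

$$I(y')=(x_-y_+)(x_-y_-)^{-1}=x_-I(y)x_-^{-1},$$
$$I(x)=(x_+y_+)(x_-y_+)^{-1}=y'_+I(x')(y'_+)^{-1}.\qquad∎$$

## 5. The Yang–Baxter equation

We prove (c). Put $X=R_{23}R_{13}R_{12}$, $\ Y=R_{12}R_{13}R_{23}$ and $C=YX^{-1}$.

Let $a_1\le a_2\le a_3$. By three applications of Lemma 1, each of $X$ and $Y$ conjugates $T_1^{a_1}T_2^{a_2}T_3^{a_3}$ into $T_3^{a_3}T_2^{a_2}T_1^{a_1}$, evaluated at its own outgoing colours. By Lemma 2:

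> $(\ast)$ $C$ conjugates each $T_i^\pm$ at the outgoing colours of $X$ into $T_i^\pm$ at the outgoing colours of $Y$.

In particular, the outgoing values of $k_i^N$, $l_i^N$ and $e_i^N$ are the same on both sides. The $c_i$ never change.

Now let $r=(r_1,r_2)=(e_1/e_2,\,e_2/e_3)$ vary in a small bidisc about $0$, with the other parameters fixed. A principal crossing multiplies each $k,l,e$ by a nonvanishing holomorphic factor. So the ratio $e_i/e_j$ entering any of the six crossings is $r_1$, $r_2$ or $r_1r_2$ times such a factor. Thus all these factors, and $C$, are holomorphic on the bidisc.

At $r=0$, (5) shows that every $R_{ij}$ is the diagonal matrix $D_{ij}$, so $C=1$. By (3), both sides there leave the $k_i,l_i$ unchanged and divide $e_1,e_2,e_3$ by $l_2l_3$, $k_1l_3$, $k_1k_2$ respectively.

The ratio of an outgoing $k_i$, $l_i$ or $e_i$ of $X$ to that of $Y$ is therefore a continuous $N$th root of unity which equals $1$ at $r=0$. Hence the outgoing colours agree.

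By $(\ast)$, $C$ now commutes with all $A_i$ and $B_i$, so it is a scalar. All six crossings have the same determinant, so $C^{N^3}=1$. Since $C$ is continuous and equals $1$ at $r=0$, it equals $1$ on the bidisc. Both conclusions hold on an open set of triples, and so persist under analytic continuation. This proves Theorem 1. ∎

## 6. Comparison with the formula in [KR]

Choose logarithms of the $q_y(\omega^j)$, and put $\log q_{y'}=\log q_y+\log g$. Let

$$\tilde U=\hat q_y(A),\qquad U=\hat q_{y'}(A),\qquad s=\bar q_y\,e_1/e_2 .$$

Then $\hat g(A)=U\tilde U^{-1}$. By (2), $Z=(1\otimes\tilde U)(sB\otimes B^{-1})(1\otimes\tilde U^{-1})$. Comparing exponents gives

$$\hat h(w)=(1-w^N)^{\frac{N+1}{2N}}\,\Phi(\omega^{-1}w),\qquad \Phi(w)=\prod_{m=1}^N(1-\omega^mw)^{-m/N}.$$

So (4) reads

$$R=(1-s^N)^{\frac{N+1}{2N}}\;D\,(1\otimes U)\,\Phi(\omega^{-1}sB\otimes B^{-1})\,(1\otimes\tilde U^{-1}).$$

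This is the formula of [KR, Theorem 5], with their normalizing factor. (Their printed definitions of $s$ and $t$ are interchanged.)

The diagonal matrices $\tilde U$ and $U$ conjugate $B^{-1}$ into a multiple of $F$, which determines them up to scalars. The determinant stated in [KR] has no contribution from them, so their normalization $\det R=1$ requires these scalars to be matched. Our $U$ and $\tilde U$ both have determinant one.

Finally, [KR] allow any colours presenting the two target modules. After choosing the branch with $t=k_2'/k_2$, such colours differ from (3) only by powers of $\omega$ in $e_1'$, $e_2'$ and $(k_1',l_1')$. This multiplies $R$ on the left by some $A^iB^a\otimes A^j$, and produces their factors $B^a,\chi_1,\chi_2$.

## 7. Complement: a single-valued solution near the identity

The formula in [KR] contains $N$th roots of $E^N$ and $F^N$, so it is multivalued in every neighbourhood of $1\in GL_2^*$. This can be removed.

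**Theorem 2.** *Over a sufficiently small neighbourhood of $1\in GL_2^*$, a scalar multiple of $R$, written in the bases $E^nv_0$ $(0\le n<N)$, is a single-valued function of the isomorphism classes of the two generic modules. It satisfies (9) for all generic triples.*

*Proof.* **The multivalued part.** In these bases a module depends only on $(k,l,e^N,c)$. Each isomorphism class has exactly one such tuple with $k$ near $1$. Since $\sigma$ is small, we take the principal logarithm of $h$. Then $t$ is near $1$, and $\hat h(Z)$ and the outgoing tuples are single-valued. By (2) and (3), the map $D\hat g(A_2)$ has diagonal entries

$$\hat g(1)\;\omega^{nm}\,l_2'^{\,n}\,k_1'^{\,m}\prod_{0\le j<m}g(\omega^j)^{-1}.$$

Only the scalar $\hat g(1)$ is multivalued.

**The correction.** For any colour, factor

$$q(w)=-\frac{\omega k}{l^2w}\prod_\alpha(lw-\alpha).$$

The two *roots* $\alpha$, counted with multiplicity, depend only on $k/l$ and $c$. So they are constant along a strand.

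The numbers $\alpha^N$ are the eigenvalues of $I$. Indeed, the monic quadratics $\det(\mu-I)$ and $\prod_\alpha(\mu-\alpha^N)$ both equal $(l/k)^N$ at $\mu=0$, and both equal $-l^{2N}k^{-N}\prod_jq(\omega^j)$ at $\mu=I_{22}=l^N$. As $I$ is near $1$, each $\alpha$ is near $l\omega^{j(\alpha)}$ for a unique $0\le j(\alpha)<N$.

At a crossing put

$$\lambda_\alpha=l_2'^{\,-N}\ \text{ for a root of }x,\qquad \lambda_\alpha=\frac{l_2'^{\,N}-\alpha^N}{l_2^N-\alpha^N}\ \text{ for a root of }y.$$

Let $\kappa=\prod_\alpha\lambda_\alpha^{d_{j(\alpha)}}$, over all four roots. Write $g(\omega^j)=g_0(\omega^j)\prod\lambda_\alpha$, where the product is over the roots of $y$ with $j(\alpha)=j$. This removes exactly the small linear factors from the numerator and denominator of $g$, so $g_0$ is near $1$.

Use principal logarithms for $g_0$ and $l_2'^{\,-N}$, and require $\log g=\log g_0+\sum\log\lambda_\alpha$. The remaining logarithms cancel in $\hat g(1)/\kappa$. Hence $R/\kappa$ is single-valued.

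**A path.** Given a generic triple, replace $(e_1,e_2,e_3)$ by $(u^2e_1,ue_2,e_3)$. Move $u$ from $0$ to $1$ in the closed unit disc, avoiding the finitely many nongeneric values $u\neq0$. The initial products $E_i^NF_j^N$ with $i<j$ stay small. By (12), a crossing acts by

$$E_1'^N=l_2'^{\,-N}E_1^N,\qquad k_1'^{\,N}E_2'^N=E_2^N+k_2^NE_1^N-E_1'^N,$$
$$F_2'^N=k_1'^{\,N}F_2^N,\qquad l_2'^{\,-N}F_1'^N=F_1^N+l_1^{-N}F_2^N-F_2'^N .$$

By induction over the crossings, each $E_i^N$ is a combination, with bounded coefficients, of the initial $E_{i'}^N$ with $i'\le i$. Likewise each $F_j^N$ is such a combination of the initial $F_{j'}^N$ with $j'\ge j$. So every $\sigma$ stays small and every $t$ stays near $1$. The conventions above therefore hold along the whole path, if we start with $\log\lambda_\alpha=0$ for the roots of the second colour at each crossing.

Along this path $R$ satisfies (9), by Theorem 1. It remains to show that $\kappa$ does too.

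**The scalar equation.** Fix a root $\alpha$ of one strand. It suffices to show that the product of its two factors $\lambda_\alpha$ is the same in $X$ and $Y$. The sums of their logarithms agree at $u=0$, and will then agree along the path by continuity.

On strand 1 the product telescopes, because $\lambda_\alpha=(e_1'/e_1)^N$. On strand 3 it telescopes by definition.

On strand 2, write the singular matrix $I(y)-\alpha^N$ as a column $\xi$ times a row $\eta$. Then $l^N-\alpha^N=\xi_2\eta_2$. By Theorem 1(b), each crossing conjugates $I$ by a triangular matrix $M$. Transport $(\xi,\eta)$ to $(M\xi,\eta M^{-1})$.

- At the crossing $12$, $M\in G_-$ fixes $\eta_2$. So it multiplies $\xi_2$ by $\lambda_\alpha$.
- At the crossing $23$, $M=(z'_+)^{-1}$, where $z'$ is the outgoing colour of strand 3. It multiplies $\xi_2$ by $l_3'^{\,-N}=\lambda_\alpha$.

Let $(x,\tilde z)\mapsto(\tilde x,z'')$ be the middle crossing of $Y$. The total transport is $(z''_+)^{-1}x_-$ in $X$, and $\tilde x_-\tilde z_+^{-1}$ in $Y$. These are equal, because $x_-\tilde z_+=z''_+\tilde x_-$ by (12). So $\xi_2$ acquires the same total factor on both sides. ∎
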